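\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bnu}{\overline{\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Leb}{Leb}

\title[Skew-products over Misiurewicz-Thurston maps]{A short proof of non-uniform expansion for quadratic skew-products over Misiurewicz-Thurston maps}
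\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Shen proved that a Misiurewicz-Thurston quadratic map, weakly coupled through a polynomial of odd degree to a high iterate of a topologically exact one, has two positive Lyapunov exponents and a unique absolutely continuous invariant probability measure. We give a short proof of their theorem. It needs no large deviation estimates and no general theory of non-uniformly expanding maps.
\end{abstract}

\maketitle

\section{Introduction}

For $1<c\le 2$, write $Q_c(x)=c-x^2$. This map is called \emph{Misiurewicz-Thurston} when the orbit of $0$ is finite but never returns to $0$.

Viana \cite{V} discovered that the expansion of such a map, with $c<2$, survives a weak coupling to an expanding circle map. For integers $d\ge16$ and small $\alpha>0$, the map
$$(\theta,y)\mapsto (d\theta \bmod 1,\ Q_c(y)+\alpha\sin 2\pi\theta)$$
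has two positive Lyapunov exponents almost everywhere. This was extended to $d\ge 2$ in \cite{BST}, and to all non-constant analytic coupling functions in \cite{HS}.

Schnellmann \cite{S} replaced the circle map by an iterate $g=Q_a^{m_1}$ of a second Misiurewicz-Thurston map, acting on $I=[a-a^2,a]$. This gives
\begin{equation}\label{eqn:F}
F:I\times\R\to I\times\R,\qquad F(x,y)=(g(x),\,Q_b(y)+\alpha\varphi(x)).
\end{equation}
His coupling functions $\varphi$ are singular and adapted to $a$. Polynomial couplings were treated by Gao and Shen \cite{GS}, and our purpose is to give a simpler proof of their theorem.

\begin{maintheorem}[Gao-Shen]
Suppose that $Q_a$ $(1<a\le2)$ and $Q_b$ $(1<b<2)$ are Misiurewicz-Thurston, that $Q_a$ is topologically exact on $I$, and that $\varphi$ is a real polynomial of odd degree. There is an integer $m_0$, depending only on $a$, such that for every $m_1\ge m_0$ and all sufficiently small $\alpha>0$:
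\begin{itemize}
\item[(i)] $F$ has two positive Lyapunov exponents, that is, for Lebesgue almost every $z\in I\times\R$ and every vector $v\neq0$,
$$\liminf_{n\to\infty}\tfrac1n\log\|DF^n(z)v\|>0;$$
\item[(ii)] $F$ has exactly one absolutely continuous invariant probability measure (a.c.i.p.).
\end{itemize}
\end{maintheorem}

\begin{rmk}
The proof also shows that, for almost every bounded orbit, the two exponents exist as limits and do not depend on the orbit. It applies to any non-constant polynomial $\varphi$ if $m_1\ge m_0+k$, where $2^k$ is the largest power of $2$ dividing $\deg\varphi$; see the end of \S\ref{sec:curves}.
\end{rmk}

The proof in \cite{GS} follows the scheme of \cite{V,BST}. The base is made uniformly expanding by a change of coordinates, and expansion in the fibers is taken from Viana's binding lemmas. An induction over many scales shows that close returns to the line $y=0$ have probability at most a power of $\alpha$. A large deviation argument then gives slow recurrence, and the a.c.i.p. is obtained through \cite{ABV,AV}. We use none of these steps.

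Instead we observe that close returns need not be shown to be so rare. Put $L=\log(1/\alpha)$. For a certain fixed $\theta>0$, call a return to $|y|\le\sqrt\alpha$ \emph{deep} if $|y|\le\alpha^{1-\theta}$, and \emph{shallow} otherwise. Lemma~\ref{lem:weight} gives an explicit metric on the fibers with a free parameter $\eta$. For the logarithm of the derivative in this metric, an ordinary step gains a multiple of $\eta$, a shallow return gains a multiple of $\theta L$, and a deep return costs roughly $\eta L$. Changing just two inverse branches of the base turns a deep return into a shallow one. Hence, up to a small error, deep returns are at most $K$ times as frequent as shallow ones (Proposition~\ref{prop:compare}). The size of $K$ is irrelevant, because $\eta$ can be chosen afterwards. This yields expansion on average. In \S\ref{sec:proof}, an argument with vertical intervals turns expansion on average into both assertions of the theorem.

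Several ideas are borrowed. Proposition~\ref{prop:nonflat} is proved by the device of \cite{GS}: continue the curves into the complex plane, compare terms near infinity, and use the symmetry $x\mapsto-x$. That two nearby orbits in one fiber cannot both return deeply goes back to \cite{V,BST}. Closest to our \S\ref{sec:return} is the work of Huang and Shen \cite{HS}, who use one such pairing per return and truncate the derivative at scale $\alpha$. The construction of the a.c.i.p. from times of large scale is in the spirit of \cite{K,ABV,ArS}, and the growth of vertical intervals was used for uniqueness in \cite{AV,AS}. Apart from textbook analysis and ergodic theory, the only results we quote are the classical one-dimensional facts in \S\ref{subsec:facts}.

Our method does not recover the stretched exponential tail estimate for recurrence which \cite{GS} obtains on the way to the Main Theorem.

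\section{Preliminaries}

\subsection{Three classical facts}\label{subsec:facts}

Let $Q_c$ be Misiurewicz-Thurston and let $P_c=\{Q_c^n(0):n\ge1\}$. This finite set is forward invariant and does not contain $0$. We write $|E|$ for the Lebesgue measure of $E\subset\R$, and $\C_J=(\C\setminus\R)\cup J$ for an open interval $J$.

\emph{Subhyperbolicity} (\cite[\S V.3]{CG}, \cite[\S19]{M}). The cycle in $P_c$ is repelling, and near its Julia set $Q_c$ uniformly expands a conformal metric whose density is comparable to $\dist(z,P_c)^{-1/2}$. Hence there are $C_c>0$ and $\lambda_c>1$ such that
\begin{equation}\label{eqn:subhyp}
|(Q_c^n)'(z)|\ge C_c^{-1}\lambda_c^n\min\{1,\dist(Q_c^n(z),P_c)\}^{1/2},\qquad z\in\C,\ n\ge0.
\end{equation}
(The metric gives this while the orbit is near the Julia set. Once it has left, the orbit stays away from $0$ and lies in $|z|>\max\{2,\lambda_c\}$ after a bounded number of steps, so the bound persists.)

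\emph{The invariant measure of the base} (\cite{Mi,NS}). Since $Q_a$ is topologically exact on $I$, it preserves a probability measure $\mu$ which is ergodic for every iterate of $Q_a$ and satisfies
\begin{equation}\label{eqn:mu}
C^{-1}|E|\le\mu(E)\le C|E|^{1/2}\qquad\text{for all Borel sets }E\subset I.
\end{equation}

\emph{The Koebe principle} (\cite[Chapter IV]{MS}). Let $\sigma$ be a smooth inverse branch, on a bounded open interval $J$, of a composition of real quadratic polynomials. Its Schwarzian derivative is non-negative, so $|\sigma'|^{-1/2}$ is concave, and therefore
\begin{equation}\label{eqn:koebe}
|\sigma'(x)|\le\Big(\frac{|J|}{\dist(x,\partial J)}\Big)^2\inf_J|\sigma'|,\qquad x\in J.
\end{equation}

\subsection{Notation and inverse branches}

Let $\cP$ be the set of components of $I\setminus P_a$. They are open intervals, since $\partial I\subset P_a$. Choose $m_0=m_0(a)$ such that $\lambda_a^{m_0}\ge10$ and such that $Q_a^{m_0}$ maps $I\cap(-I)$ and every $J\in\cP$ onto $I$. Fix $m_1\ge m_0$ and $g=Q_a^{m_1}$. We keep the following conventions.
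\begin{itemize}
\item $C$ denotes positive constants which depend only on $a,b,\varphi,m_1$ and may change from line to line. After rescaling $\alpha$, we assume $|\varphi|\le1$ on $I$.
\item $\hI=[-\sqrt{2b},\sqrt{2b}]\subset(-2,2)$ and $M=I\times\hI$. Since $Q_b(\hI)=[-b,b]$, we have $F(M)\subset M$ for small $\alpha$. Until \S\ref{subsec:unique} we regard $F$ as a map of $M$.
\item $F^n(x,y)=(g^n(x),f_n(x,y))=(x_n,y_n)$, so that $|\partial_yf_n(x,y)|=\prod_{i<n}|2y_i|$.
\item $\Leb$ is normalized Lebesgue measure on $M$, $\nu_n=F^n_*\Leb$, and $\bnu_N=\frac1N\sum_{n=0}^{N-1}\nu_n$.
\end{itemize}

A \emph{branch of order $n$} on $J\in\cP$ is a continuous map $\sigma:J\to I$ with $g^n\circ\sigma=\id$. The set $P_a$ is forward invariant and contains the critical values of $g^n$. So each branch is a diffeomorphism onto a subinterval of an element of $\cP$, and the images of all branches of order $n$ partition $I$ up to a finite set. Two branches $\sigma,\tilde\sigma$ of order $n\ge1$ on $J$ are \emph{opposite} if $g^{n-1}\circ\sigma=-g^{n-1}\circ\tilde\sigma$. Note that
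\begin{equation}\label{eqn:opposite}
\text{for all $J,J'\in\cP$ there are opposite branches $\gamma^\pm:J\to J'$ of order $2$.}
\end{equation}
Indeed, pick $x\in J$, then $x'\in I\cap(-I)$ with $g(x')=x$, then $x^\pm\in J'$ with $g(x^\pm)=\pm x'$. Since $g$ is even, the branches with $\gamma^\pm(x)=x^\pm$ are opposite.

By (\ref{eqn:mu}) and the invariance of $\mu$,
\begin{equation}\label{eqn:nearP}
|\{x\in I:\dist(g^n(x),P_a)<\delta\}|\le C\sqrt\delta,\qquad n\ge0,\ \delta>0.
\end{equation}

\begin{lem}\label{lem:pullback}
Suppose that for each branch $\sigma$ of order $n$ we are given a Borel set $E_\sigma\subset\dom\sigma$ with $|E_\sigma|\le s$. Then $\sum_\sigma|\sigma(E_\sigma)|\le Cs^{1/5}$.
\end{lem}

\begin{proof}
At distance at least $\delta$ from $P_a$, (\ref{eqn:koebe}) gives $|\sigma'|\le C\delta^{-2}|\sigma(\dom\sigma)|$. Together with (\ref{eqn:nearP}), this bounds the sum by $C\sqrt\delta+C\delta^{-2}s$. Take $\delta=s^{2/5}$.
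\end{proof}

\subsection{Building expansion}

Since $|Q_b'|\le4$ on $\hI$, every orbit in $M$ satisfies
\begin{equation}\label{eqn:shadow}
|y_k-Q_b^k(0)|\le4^k(y_0^2+\alpha),\qquad k\ge1.
\end{equation}
As $0\notin P_b$, this will keep visits near $y=0$ far apart in time. All our vertical expansion comes from the following one-step inequality.

\begin{lem}\label{lem:weight}
There are $c_0\in(0,1)$, $\eta_0\in(0,\frac14)$ and $C_0>1$ with the following property. For all small $\alpha$ and all $0<\eta\le\eta_0$, there is a continuous function $w:\hI\to(0,C_0]$, with $w\ge C_0^{-1}$ on $[-\sqrt\alpha,\sqrt\alpha]$, such that for $(x,y)\in M$ with $y\ne0$,
\begin{equation}\label{eqn:weight}
\frac{w(y_1)}{|2y|\,w(y)}\le\min\{e^{-2c_0\eta},\,C_0|y|^{1/2}\}+\frac{C_0\,\alpha^{1-\eta}}{|y|}.
\end{equation}
\end{lem}

\begin{proof}
Write $Q=Q_b$ and $P=P_b$. We build $w$ from two functions $d$ and $v$.

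Put $d=0$ on $P$. On each component $(p,q)$ of $\R\setminus P$, bounded or not, put
$$\frac1{d(y)}=\frac1{y-p}+\frac1{q-y}.$$
Then $d$ is $1$-Lipschitz, and $1/(2d(y))$ is the density at $y$ of the hyperbolic metric of $\C_{(p,q)}$. Suppose that $y$ and $Q(y)$ lie in components $J$ and $J'$ of $\R\setminus P$. Since $b\in P$ and $Q(P)\subset P$, the branch of $Q^{-1}$ sending $Q(y)$ to $y$ maps $\C_{J'}$ into a proper subset of $\C_J$. By the Schwarz lemma, $d(Q(y))<|2y|\,d(y)$. Also $d(Q(y))\le y^2$ for all $y$, because $d(b)=0$. Hence
$$\kappa(y)=\frac{d(Q(y))}{|2y|\,d(y)},\qquad\kappa(0)=0,$$
is continuous and less than $1$ on $\R\setminus P$, and $\kappa(y)=O(|y|)$ near $0$.

Next take a continuous function $v:\R\to(0,\infty)$ with $v(Q(p))+1<|2p|\,v(p)$ for all $p\in P$. To find one, first arrange $v(Q(p))<|2p|\,v(p)$ on the cycle, which is possible because the cycle is repelling. Then work backwards along the rest of $P$, and multiply by a large constant. By continuity, there are $c_0\in(0,1)$ and an open set $U\supset P$ with $0\notin\overline U$ such that, for small $\alpha$,
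$$v(y_1)+1\le e^{-2c_0}|2y|\,v(y)\qquad\text{whenever }y\in U.$$

Now define
$$u=d+\alpha v,\qquad w=u^{1-\eta}v^\eta.$$
The stated bounds on $w$ are clear. Since $|y_1-Q(y)|\le\alpha$,
$$u(y_1)\le d(Q(y))+\alpha\,(1+v(y_1)).$$
If $y\in U$, this gives $u(y_1)\le|2y|\,u(y)$. The left side of (\ref{eqn:weight}) is then at most $e^{-2c_0\eta}$, and also at most $C|y|^{1/2}$ because $0\notin\overline U$.

On the compact set $\hI\setminus U$ we have $d\ge C^{-1}$ and $\kappa\le\min\{\kappa_0,C|y|\}$ for some $\kappa_0<1$. There $u(y_1)/u(y)\le\kappa|2y|+C\alpha$ and $v(y_1)/v(y)\le C$. So for $\eta\le\frac14$ the left side of (\ref{eqn:weight}) is at most
$$C^\eta\kappa^{1-2\eta}\Big(\frac{\kappa}{|2y|}\Big)^{\eta}+\frac{C\alpha^{1-\eta}}{|y|}\le C^\eta\kappa^{1/2}+\frac{C\alpha^{1-\eta}}{|y|}.$$
It remains to take $\eta_0$ so small that $C^\eta\kappa_0^{1/2}\le e^{-2c_0\eta}$ for $\eta\le\eta_0$.
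\end{proof}

Denote the right side of (\ref{eqn:weight}) by $e^{-\psi_\eta(y)}$, with $\psi_\eta(0)=-\infty$. Multiplying along an orbit, we get
\begin{equation}\label{eqn:telescope}
\log|\partial_yf_n(x,y)|\ge\sum_{i<n}\psi_\eta(y_i)+\log\frac{w(y_n)}{w(y_0)}.
\end{equation}
Moreover, if $\eta$ is fixed and $\alpha$ is small, then
\begin{equation}\label{eqn:outer}
\psi_\eta(y)\ge c_0\eta\qquad\text{for }|y|\ge\sqrt\alpha.
\end{equation}

\section{Admissible curves}\label{sec:curves}

\begin{defn}
Given $y\in\hI$ and a branch $\sigma$ of order $n$ on $J\in\cP$, put
$$Y_\sigma(x)=f_n(\sigma(x),y),\qquad x\in J.$$
When $n\ge1$, we call $Y_\sigma$ an \emph{admissible curve}.
\end{defn}

The graphs of these functions are the pieces of $F^n(I\times\{y\})$. All estimates below are uniform in $y$, $n$ and $\sigma$.

\begin{prop}\label{prop:nonflat}
There is $\beta\in(0,1)$ such that the following holds for small $\alpha$. Every admissible curve $Y_\sigma:J\to\hI$ has oscillation at most $C\alpha$. If $Y=Y_\sigma$, or if $Y=Y_\sigma-Y_{\tilde\sigma}$ with $\tilde\sigma$ opposite to $\sigma$, then
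$$|\{x\in J:|Y(x)|\le\eps\alpha\}|\le C\eps^\beta\qquad\text{for all }\eps>0.$$
\end{prop}

The next standard lemma reduces this to an estimate at a single complex point.

\begin{lem}\label{lem:sublevel}
Let $\Omega\supset[-1,1]$ be a bounded star-shaped domain in $\C$, let $t_*\in\Omega$ and let $\Lambda>1$. There are $C',\beta>0$ such that every holomorphic function $X$ on $\Omega$ with $|X'|\le\Lambda$ and $|X'(t_*)|\ge\Lambda^{-1}$ satisfies
$$|\{t\in[-1,1]:|X(t)|\le\eps\}|\le C'\eps^\beta\qquad\text{for all }\eps>0.$$
\end{lem}

\begin{proof}
We may assume $\eps\le1$ and $\min_{[-1,1]}|X|\le1$. Such functions $X$ form a compact family by Montel's theorem, so it suffices to treat all $X$ near a given member $X_0$. Since $X_0\not\equiv0$, there is a closed rectangle in $\Omega$, containing $[-1,1]$ in its interior, on whose boundary $X_0$ does not vanish. Every $X$ near $X_0$ has the same number $k$ of zeros $t_1,\dots,t_k$ in the rectangle. The minimum principle for $X/\prod_j(t-t_j)$ gives $|X(t)|\ge c\prod_j|t-t_j|$ there, with $c>0$ independent of $X$. For $\eps<c$, the set in question is thus empty if $k=0$, and has measure at most $2k(\eps/c)^{1/k}$ otherwise.
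\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonflat}]
\emph{Step 1: continuing the branches.} Let $x_J$ be the midpoint of $J$, and put
$$p(t)=x_J+\tfrac12|J|\sin\tfrac{\pi t}2.$$
This function maps $(-1,1)$ onto $J$, maps the strip $|\operatorname{Re}t|<1$ conformally onto $\C_J$, and has simple critical points at $\pm1$. For $R\ge1$, let $\Omega_R$ be the $\xi$-neighborhood of $[-1,1]\cup[0,iR]$. It is star-shaped about $0$. We fix $\xi\in(0,1)$, independent of $R$, so small that $\overline{\Omega_R}\cap p^{-1}(P_a)=\{\pm1\}$.

For $0\le k\le n$ put $\tau_k=g^{n-k}\circ\sigma\circ p$ on $(-1,1)$, so that $g^k\circ\tau_k=p$. No orbit of $Q_a$ passes twice through $0$, so the local degree of $g^k$ is everywhere at most $2$. As $p$ has local degree $2$ at $\pm1$, the solutions of $g^k\circ\tau=p$ do not branch there. Hence $\tau_k$ continues holomorphically to $\Omega_R$. Since $|Q_a(z)|>|z|$ for $|z|>2$,
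\begin{equation}\label{eqn:tausize}
|\tau_k|\le\max\{2,|\tau_j|\}\qquad\text{for }k\ge j\ge0.
\end{equation}
By (\ref{eqn:subhyp}),
$$|\tau_k'|\le C\,10^{-k}\,|p'|\,\min\{1,\dist(p,P_a)\}^{-1/2},$$
and the zeros of $p'$ at $\pm1$ cancel the singularities of the last factor. So there is $\Lambda_R$, independent of $\sigma$ and $k$, such that
\begin{equation}\label{eqn:terms}
|(\varphi\circ\tau_k)'|\le\Lambda_R10^{-k}\qquad\text{on }\Omega_R.
\end{equation}

\emph{Step 2: choosing $R$.} In this step all functions are evaluated at $t=iR$. Put $\Gamma_\sigma=(\varphi\circ\tau_1)'$. As $R\to\infty$, we have $p\to\infty$, so $\tau_1$ and $\tau_2$ tend to infinity uniformly in $\sigma$. Let $R$ be large and $k\ge2$. Then $\Gamma_\sigma\neq0$, and $|\varphi'(\tau_k)|\le2|\varphi'(\tau_1)|$ by (\ref{eqn:tausize}). Applying (\ref{eqn:subhyp}) to $g^{k-2}\circ\tau_k=\tau_2$ gives
$$|\tau_k'|\le C\,10^{-k}|\tau_2'|=C\,10^{-k}\,|\tau_1'|/|g'(\tau_2)|,$$
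with $C$ independent of $R$. Since $g'(\tau_2)\to\infty$, for large $R$ we obtain
\begin{equation}\label{eqn:dominate}
\sum_{k=2}^n5^{k-1}|(\varphi\circ\tau_k)'|\le\tfrac14|\Gamma_\sigma|.
\end{equation}
Passing to an opposite branch $\tilde\sigma$ replaces $\tau_1$ by $-\tau_1$. Because $\deg\varphi$ is odd, $\Gamma_{\tilde\sigma}/\Gamma_\sigma\to-1$ as $R\to\infty$. Thus for large $R$,
\begin{equation}\label{eqn:odd}
|\Gamma_\sigma-\Gamma_{\tilde\sigma}|\ge\tfrac12\big(|\Gamma_\sigma|+|\Gamma_{\tilde\sigma}|\big).
\end{equation}
Fix such an $R$; it does not depend on $\alpha$. There are only finitely many possible $\tau_1$, so $|\Gamma_\sigma|\ge C^{-1}$.

\emph{Step 3: the curves.} The functions $Z_k=f_{n-k}(\tau_n,y)$ are holomorphic on $\Omega_R$, and
$$Z_n\equiv y,\qquad Z_{k-1}'=-2Z_kZ_k'+\alpha(\varphi\circ\tau_k)',\qquad Z_0=Y_\sigma\circ p\ \text{ on }(-1,1).$$
We claim that $|Z_k'|\le\alpha\Lambda_R10^{-k}$ and $|2Z_k|\le5$ on $\Omega_R$. For small $\alpha$ the first bound implies the second, because $Z_k(0)\in\hI$. By (\ref{eqn:terms}), the two bounds for $k$ imply the first for $k-1$. The claim follows by downward induction, and the case $k=0$ bounds the oscillation of $Y_\sigma$.

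Unfolding the recursion and using (\ref{eqn:dominate}), we find $|Z_0'(iR)-\alpha\Gamma_\sigma|\le\frac14\alpha|\Gamma_\sigma|$. The same holds for $\tilde\sigma$. In view of (\ref{eqn:odd}), for either choice of $Y$ the function $X=\alpha^{-1}Y\circ p$ extends to $\Omega_R$ with $|X'|\le C$ and $|X'(iR)|\ge C^{-1}$. Lemma~\ref{lem:sublevel} completes the proof, since $p$ is Lipschitz on $[-1,1]$.
\end{proof}

We shall use the proposition only through two properties of the measures $\nu_n$.

\begin{cor}\label{cor:nu}
The following hold for small $\alpha$.
\begin{itemize}
\item[(i)] $\nu_n\{|y|\le\eps\alpha\}\le C\eps^{\beta/5}$ for all $n\ge0$ and $\eps>0$.
\item[(ii)] For each $\eps>0$ there is $K\ge1$, independent of $\alpha$, with the following property. Let $A,B\subset M$ be Borel sets such that
\begin{equation}\label{eqn:partner}
(x,y)\in A,\quad y'\in\hI,\quad \alpha/K\le|y-y'|\le K\alpha\quad\Longrightarrow\quad(x,y')\in B.
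\end{equation}
Then $\nu_n(A)\le\eps+K\nu_n(B)$ for all $n\ge2$.
\end{itemize}
\end{cor}

\begin{proof}
Assertion (i) is trivial for $n=0$. Otherwise, by Fubini's theorem, we may fix the initial height $y\in\hI$ and replace $\nu_n$ by the measure
$$\omega(E)=\frac{|\{x\in I:F^n(x,y)\in E\}|}{|I|}=\frac1{|I|}\sum_\sigma\int_{\dom\sigma}\one_E(x,Y_\sigma(x))\,|\sigma'(x)|\,dx,$$
where $\sigma$ runs over the branches of order $n$. Then (i) follows from Proposition~\ref{prop:nonflat} and Lemma~\ref{lem:pullback}.

For (ii), fix branches $\gamma^\pm$ as in (\ref{eqn:opposite}) for every pair $J,J'$. Write each $\sigma$ as $\rho\circ\gamma$, where $\gamma:J\to J'$ has order $2$ and $\rho$ is a branch of order $n-2$ on $J'$. Put $\sigma^\pm=\rho\circ\gamma^\pm$. These two branches are opposite, and each of the assignments $\sigma\mapsto\sigma^\pm$ is at most $4^{m_1}$-to-one.

The graphs of $Y_\sigma$ and $Y_{\sigma^\pm}$ lie in the $F^2$-image of the graph of $Y_\rho$, which has oscillation at most $C\alpha$. So $|Y_\sigma-Y_{\sigma^\pm}|\le C\alpha\le K\alpha$ if $K$ is large. The set
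$$E_\sigma=\{x\in J:|Y_{\sigma^+}(x)-Y_{\sigma^-}(x)|\le2\alpha/K\}$$
has measure at most $CK^{-\beta}$. Outside it, at least one of $Y_{\sigma^\pm}(x)$ differs from $Y_\sigma(x)$ by $\alpha/K$ or more. Thus (\ref{eqn:partner}) gives
$$\one_A(x,Y_\sigma(x))\le\one_B(x,Y_{\sigma^+}(x))+\one_B(x,Y_{\sigma^-}(x)),\qquad x\in J\setminus E_\sigma.$$

Next suppose $\dist(x,P_a)\ge\delta$. Then $\dist(\gamma(x),P_a)\ge\delta/C$, because $g^2$ is Lipschitz on $I$ and maps $P_a$ into itself. Apply (\ref{eqn:koebe}) to $\gamma$ at $x$ and to $\rho$ at $\gamma(x)$, and note that $|(\gamma^\pm)'|\ge C^{-1}$. This gives
$$|\sigma'(x)|\le C\delta^{-4}\inf_{J'}|\rho'|\le C\delta^{-4}|(\sigma^\pm)'(x)|.$$
Now integrate and sum over $\sigma$, bounding the excluded points by (\ref{eqn:nearP}) and Lemma~\ref{lem:pullback}:
$$\omega(A)\le C\sqrt\delta+CK^{-\beta/5}+C\delta^{-4}\omega(B).$$
Choose first $\delta$ small and then $K$ large.
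\end{proof}

\begin{rmk}
The parity of $\deg\varphi$ is used only for (\ref{eqn:odd}). Suppose that $\deg\varphi=2^kl$ with $l$ odd, and that $m_1\ge m_0+k$. Replace $g^{n-1}$ by $Q_a^k\circ g^{n-1}$ in the definition of opposite branches. Then (\ref{eqn:opposite}) holds as before, with $x'$ now a preimage of $x$ under $Q_a^{m_1-k}$. The polynomial $\Phi(z)=(Q_a^k(z))^l$ has the same degree as $\varphi$, and $\Phi\circ\tau_1$ changes sign on passing to an opposite branch. So again $\Gamma_{\tilde\sigma}/\Gamma_\sigma\to-1$, and the Main Theorem holds for $\varphi$.
\end{rmk}

\section{Critical return}\label{sec:return}

\subsection{Deep and shallow returns}

With $c_0$ and $\eta_0$ from Lemma~\ref{lem:weight}, put
$$\theta=\frac{c_0\eta_0}{16},\qquad L=\log\frac1\alpha,\qquad \ell=\Big\lfloor\frac L8\Big\rfloor,$$
and define the deep and the shallow zone by
$$\cD=\{(x,y)\in M:|y|\le\alpha^{1-\theta}\},\qquad\cS=\{(x,y)\in M:\alpha^{1-\theta}<|y|\le\sqrt\alpha\}.$$
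We have $4^{2\ell}\le\alpha^{-2/5}$. So for small $\alpha$, (\ref{eqn:shadow}) shows that
\begin{equation}\label{eqn:gap}
\text{two visits of an orbit to $\cD\cup\cS$ are more than $2\ell$ steps apart.}
\end{equation}

\begin{prop}\label{prop:compare}
For each $\eps>0$ there is $K\ge1$ such that, for all small $\alpha$ and all $N$ sufficiently large in terms of $\alpha$,
$$\bnu_N(\cD)\le\frac\eps L+K\,\bnu_N(\cS).$$
\end{prop}

\begin{proof}
Let $K$ be given by Corollary~\ref{cor:nu}(ii) for $\eps/10$, and let
$$A=\bigcup_{\ell<j\le2\ell}F^{-j}(\cD),\qquad B=\bigcup_{\ell<j\le2\ell}F^{-j}(\cS).$$
We check (\ref{eqn:partner}). Suppose that $F^j(x,y)\in\cD$ with $\ell<j\le2\ell$, and that $y'\in\hI$ satisfies $\alpha/K\le|y-y'|\le K\alpha$. For every $t$ between $y$ and $y'$,
$$|f_j(x,t)|\le\alpha^{1-\theta}+4^{2\ell}K\alpha\le\sqrt\alpha.$$
By (\ref{eqn:gap}), the orbit of $(x,t)$ avoids $\cD\cup\cS$ before time $j$. Hence (\ref{eqn:telescope}) and (\ref{eqn:outer}), with $\eta=\eta_0$, give
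$$|\partial_yf_j(x,t)|\ge C_0^{-2}e^{c_0\eta_0j}\ge C_0^{-2}\alpha^{-2\theta}.$$
It follows that
$$|f_j(x,y')-f_j(x,y)|\ge C_0^{-2}K^{-1}\alpha^{1-2\theta}>2\alpha^{1-\theta}.$$
Thus $F^j(x,y')\in\cS$, as required.

Both unions are disjoint by (\ref{eqn:gap}), and $|\bnu_N(F^{-j}E)-\bnu_N(E)|\le j/N$ for every Borel set $E$. Averaging Corollary~\ref{cor:nu}(ii) over $n$ therefore gives
$$\ell\,\bnu_N(\cD)\le\eps/10+K\ell\,\bnu_N(\cS)+o(1)\qquad\text{as }N\to\infty.$$
Since $L\le9\ell$, the proposition follows.
\end{proof}

\subsection{Expansion on average}

\begin{prop}\label{prop:average}
There is $\chi>0$ such that, for all small $\alpha$,
$$\liminf_{N\to\infty}\int\log|2y|\,d\bnu_N\ge2\chi.$$
Moreover, $\liminf_n\frac1n\log|\partial_yf_n|\ge2\chi$ along every orbit in $M$ which avoids $\cD\cup\cS$.
\end{prop}

\begin{proof}
Take $K$ from Proposition~\ref{prop:compare} for $\eps=c_0/8$, and then put
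$$\eta=\min\Big\{\eta_0,\frac{\theta}{4K}\Big\},\qquad\chi=\frac{c_0\eta}4.$$
From the definition of $\psi_\eta$,
$$e^{-\psi_\eta}\le C\alpha^{3\theta/4}\ \text{ on }\cS,\qquad e^{-\psi_\eta}\le C\alpha^{-\eta}\max\{1,\alpha/|y|\}\ \text{ on }\cD.$$
Together with (\ref{eqn:outer}), this shows that for small $\alpha$,
$$\psi_\eta\ge c_0\eta+\tfrac12\theta L\,\one_{\cS}-2\eta L\,\one_{\cD}-\log^+\frac\alpha{|y|}\qquad\text{on }M.$$
We integrate with respect to $\bnu_N$, for $N$ large. By Proposition~\ref{prop:compare} and the choice of $\eta$,
$$2\eta L\,\bnu_N(\cD)\le\chi+\tfrac12\theta L\,\bnu_N(\cS).$$
By (\ref{eqn:gap}), $\bnu_N(\cD)\le1/\ell$. Combining this with Corollary~\ref{cor:nu}(i),
$$\int\log^+\frac\alpha{|y|}\,d\bnu_N=\int_0^\infty\bnu_N\{|y|<\alpha e^{-s}\}\,ds\le\int_0^\infty\min\{\ell^{-1},Ce^{-\beta s/5}\}\,ds,$$
which is at most $\chi$ for small $\alpha$. Hence $\int\psi_\eta\,d\bnu_N\ge4\chi-\chi-\chi=2\chi$.

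For fixed $\alpha$, the function $\log w$ is bounded. So the first assertion follows on integrating (\ref{eqn:telescope}) over $M$, and the second follows from (\ref{eqn:telescope}) and (\ref{eqn:outer}).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Growth of vertical intervals}

The first lemma relies on the fact that $\chi$ does not depend on $\alpha$.

\begin{lem}\label{lem:cover}
There are a closed interval $I_0\subset\hI$ with $0$ in its interior, and an integer $n_0\ge1$, such that the following hold for small $\alpha$.
\begin{itemize}
\item[(i)] $f_{n_0}(x,I_0)\supset I_0$ for every $x\in I$.
\item[(ii)] If $\limsup_n\frac1n\log|\partial_yf_n(x,y)|\ge\chi$ and $T\subset\hI$ is a non-degenerate interval containing $y$, then $f_n(x,T)\supset I_0$ for some $n$.
\end{itemize}
\end{lem}

\begin{proof}
Consider first the unperturbed map. If $Q_b^n$ is monotone on an interval $T\subset\hI$, then integrating the derivative of the inverse and using (\ref{eqn:subhyp}) gives $|T|\le C\lambda_b^{-n}$. So every non-degenerate $T$ has an iterate with $0$ in its interior. Later iterates meet the repelling cycle in $P_b$, and hence one of them is longer than a constant $\delta_b>0$ depending only on $b$.

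Fix $k$ with $4^{1/k}\le e^{\chi/4}$. Then fix $\delta>0$ such that $\delta^2<\delta_b$ and $1-\delta\ge e^{-\chi/4}$, and such that for $\alpha\le\delta^2$ the visits of an orbit to $|y|<\delta$ are at least $k$ steps apart. This is possible by (\ref{eqn:shadow}).

Choose finitely many non-degenerate closed intervals $W_i\subset\hI$ such that every subinterval of $\hI$ longer than $\delta^2$ contains one of them. Choose $k_i$ with $0\in\operatorname{int}Q_b^{k_i}(W_i)$, and let $I_0$ be a closed interval centered at $0$ and contained in all these interiors. Some forward image of $I_0$ contains some $W_i$, so $I_0\subset\operatorname{int}Q_b^{n_0}(I_0)$ for some $n_0\ge1$. These finitely many inclusions persist under perturbation. For small $\alpha$ we obtain (i), and also $f_{k_i}(x,W_i)\supset I_0$ for all $x$ and $i$.

For (ii), it is now enough to show that some $T_n=f_n(x,T)$ is longer than $\delta^2$. Suppose not. For any interval $T'$ and any $t\in T'$, a direct computation gives
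$$|Q_b(T')|\ge|T'|\max\{|t|/2,\ 2|t|-|T'|\}.$$
So $|T_{n+1}|/|T_n|$ is always at least $\frac14|2y_n|$, and it is at least $(1-\delta)|2y_n|$ when $|y_n|\ge\delta$. By the choice of $k$ and $\delta$,
$$|T_n|\ge\tfrac14e^{-\chi n/2}\,|\partial_yf_n(x,y)|\,|T|.$$
The right side is unbounded, a contradiction.
\end{proof}

From now on $\alpha$ is fixed, so small that all the above applies and $[-\sqrt\alpha,\sqrt\alpha]\subset I_0$. For $r\in(0,1)$ put
$$h(y)=\log|2y|-\log\Big(1+\frac{2r}{|y|}\Big),\qquad h(0)=-\infty.$$
Then $h\le\log4$ on $\hI$. By Corollary~\ref{cor:nu}(i), $\sup_n\int\log(1+2r/|y|)\,d\nu_n\to0$ as $r\to0$. So by Proposition~\ref{prop:average} we can fix $r$ such that
\begin{equation}\label{eqn:r}
\liminf_{N\to\infty}\int h\,d\bnu_N>\chi\qquad\text{and}\qquad\log\Big(1+\frac{2r}{\sqrt\alpha}\Big)<\chi.
\end{equation}
Let $H_n$ be the set of $(x,y)\in M$ such that $f_n(x,\cdot)$ maps some open interval of $\R$ containing $y$ diffeomorphically onto $(y_n-r,y_n+r)$. The following count is a variant of Pliss' lemma.

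\begin{lem}\label{lem:count}
For all $(x,y)\in M$ and $N\ge1$,
$$\#\{1\le n\le N:(x,y)\in H_n\}\ge\frac1{\log4}\sum_{n<N}h(y_n).$$
\end{lem}

\begin{proof}
We may assume $y_n\ne0$ for $n<N$. Let $r_n\in(0,r]$ be the largest number such that $f_n(x,\cdot)$ maps an interval around $y$ diffeomorphically onto $(y_n-r_n,y_n+r_n)$. Thus $r_0=r$. With $s=\min\{r_n,|y_n|\}$, the map $Q_b$ is a diffeomorphism on $(y_n-s,y_n+s)$, and the image contains the interval about $Q_b(y_n)$ of radius
$$s\,(2|y_n|-s)\ge\frac{2y_n^2\,r_n}{|y_n|+2r_n}\ge e^{h(y_n)}r_n.$$
Hence $r_{n+1}\ge\min\{r,e^{h(y_n)}r_n\}$. If $r_{n+1}<r$, then $h(y_n)\le\log(r_{n+1}/r_n)$. If $r_{n+1}=r$, then $(x,y)\in H_{n+1}$ and $h(y_n)\le\log4+\log(r_{n+1}/r_n)$. Sum over $n<N$ and use $r_N\le r_0$.
\end{proof}

\subsection{Existence of a.c.i.p.}

Fix $x$, $n$ and $t$, and consider the points $y$ with $(x,y)\in H_n$ and $f_n(x,y)=t$. Each has a neighborhood $V_y$ mapped diffeomorphically onto $(t-r,t+r)$. These intervals are disjoint. They lie in $[-3,3]$, because
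\begin{equation}\label{eqn:escape}
|y|\ge3\quad\Longrightarrow\quad|f_1(x,y)|\ge2|y|.
\end{equation}
By (\ref{eqn:koebe}), $|\partial_yf_n(x,y)|^{-1}\le2|V_y|/r$, so the sum of these numbers is at most $12/r$. Integrating in $x$, and using (\ref{eqn:mu}) and the invariance of $\mu$, we obtain
$$F^n_*(\Leb|_{H_n})\le Cr^{-1}\,\mu\times dy.$$

Pass to a subsequence along which $\bnu_N$ and $\frac1N\sum_{n=1}^NF^n_*(\Leb|_{H_n})$ converge weakly, to $\nu$ and $\nu'$ respectively. Then $\nu$ is invariant, $\nu'\le\nu$, and $\nu'$ is absolutely continuous. By Lemma~\ref{lem:count} and (\ref{eqn:r}), $\nu'$ has mass at least $\chi/\log4$. So the absolutely continuous part $\nu_{ac}$ of $\nu$ is non-zero.

The Jacobian of $F$ vanishes only on a null set, so preimages of null sets are null. Hence $F_*\nu_{ac}$ is absolutely continuous. It is bounded by $F_*\nu=\nu$, so $F_*\nu_{ac}\le\nu_{ac}$, and equality holds because the masses agree. Normalizing $\nu_{ac}$ gives an a.c.i.p. $\nu_*$.

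\subsection{Uniqueness of a.c.i.p.}\label{subsec:unique}

Consider the forward invariant set
$$G=\Big\{(x,y)\in M:\limsup_{N\to\infty}\frac1N\sum_{n<N}h(y_n)>\chi\Big\}.$$
Since $h$ is bounded above, (\ref{eqn:r}) and Fatou's lemma give $\Leb(G)>0$. Points of $G$ satisfy the hypothesis of Lemma~\ref{lem:cover}(ii), and their orbits never meet $y=0$.

\begin{lem}\label{lem:strip}
Let $A\subset G$ be a Borel set with $F(A)\subset A$ and $\Leb(A)>0$. Then $A$ contains almost every point of $I\times I_0$.
\end{lem}

\begin{proof}
Write $A_x=\{y:(x,y)\in A\}$ and
$$\Delta(x)=\min_{t\in\hI}\big|(t-\tfrac r2,t+\tfrac r2)\setminus A_x\big|.$$
Choose $(x,y)\in A$ such that $y$ is a density point of $A_x$, and such that the $g$-orbit of $x$ visits each set $\{\Delta<1/k\}$, $k\ge1$, with frequency equal to its $\mu$-measure. By Lemma~\ref{lem:count}, the times $n$ with $(x,y)\in H_n$ have upper density at least $\chi/\log4$.

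For such $n$, let $V_n\ni y$ be the interval mapped diffeomorphically onto $(y_n-\frac r2,y_n+\frac r2)$. By Lemma~\ref{lem:cover}(ii), each one-sided neighborhood of $y$ contains a critical point of $f_n(x,\cdot)$ for all large $n$. So $|V_n|\to0$. Since $f_n(x,A_x)\subset A_{x_n}$, (\ref{eqn:koebe}) gives
$$\Delta(x_n)\le16\,r\,\frac{|V_n\setminus A_x|}{|V_n|}\longrightarrow0$$
along these times. Hence $\mu\{\Delta<1/k\}\ge\chi/\log4$ for every $k$, and so $\mu\{\Delta=0\}>0$.

Let $E=\{x\in I:|I_0\setminus A_x|=0\}$. If $\Delta(x)=0$, then $A_x$ has full measure in an interval $T\subset\hI$, and Lemma~\ref{lem:cover}(ii) applies to $T$ because $A\subset G$. As $f_n(x,\cdot)$ maps null sets to null sets, $g^n(x)\in E$ for some $n$. Therefore $\mu(E)>0$. By Lemma~\ref{lem:cover}(i), $g^{n_0}(E)\subset E$. Since $\mu$ is ergodic for $g^{n_0}$, we conclude that $\mu(E)=1$.
\end{proof}

Taking $A=G$, we see that $(I\times I_0)\setminus G$ is null. So almost every orbit in $M$ avoids this set, and in particular the line $y=0$. If such an orbit meets $I\times I_0$, it does so in $G$, and then its initial point lies in $G$. If it does not, its initial point lies in $G$ by the second assertion of Proposition~\ref{prop:average} and (\ref{eqn:r}). Thus $\Leb(G)=1$, and Lemma~\ref{lem:strip} shows that
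\begin{equation}\label{eqn:ergodic}
\text{any two forward invariant subsets of $M$ of positive measure intersect.}
\end{equation}
Consequently every a.c.i.p. on $M$ is ergodic. The average of two distinct ones would not be ergodic, so $\nu_*$ is the only one.

Now consider $F$ on all of $I\times\R$. An orbit which never enters $M$ has $y_n<-\sqrt{2b}$ for $n\ge1$. For two such orbits starting in one fiber, the distance at least doubles at each step after the first. So each fiber contains at most two points whose orbit is bounded and never enters $M$. By (\ref{eqn:escape}), almost every orbit therefore enters $M$ or tends to infinity. By Poincar\'e recurrence, every a.c.i.p. is carried by $M$. This proves assertion (ii) of the Main Theorem.

\subsection{Positive Lyapunov exponents}

By Birkhoff's theorem, for almost every $x\in I$,
$$\frac1n\log|(g^n)'(x)|\to\chi_1:=\int\log|g'|\,d\mu.$$
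A typical orbit is infinitely often at a definite distance from $P_a$, so $\chi_1\ge\log10$ by (\ref{eqn:subhyp}). Likewise, $\nu_*$-almost everywhere,
$$\frac1n\log|\partial_yf_n|\to\chi_2:=\int\log|2y|\,d\nu_*\in[-\infty,\log4].$$
The subset of $G$ where this convergence holds is forward invariant, and so is its complement in $G$. By (\ref{eqn:ergodic}), the convergence holds Lebesgue almost everywhere in $M$. The definition of $G$ then gives $\chi_2\ge\chi$.

Since preimages of null sets are null, the same limit holds for almost every orbit that enters $M$. Along an orbit that never enters $M$, we have $|\partial_yf_n|\ge2^n$. Finally, let $v=(v_1,v_2)\ne0$. Then $\|DF^nv\|\ge|(g^n)'(x)|\,|v_1|$, and $\|DF^nv\|=|\partial_yf_n|\,|v_2|$ if $v_1=0$. This proves assertion (i), and completes the proof of the Main Theorem. \qed

\begin{rmk}
For almost every bounded orbit the exponents are exactly $\chi_1$ and $\chi_2$. Indeed, since $\chi_2<\chi_1$, the off-diagonal entry of $DF^n$,
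$$\partial_xf_n=\alpha\sum_{k<n}\varphi'(x_k)\,(g^k)'(x)\,\frac{\partial_yf_n}{\partial_yf_{k+1}},$$
has modulus at most $e^{n\chi_1+o(n)}$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ABV} J. F. Alves, C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding. Invent. Math. 140 (2000), 351--398.

\bibitem{AS} J. F. Alves and D. Schnellmann, Ergodic properties of Viana-like maps with singularities in the base dynamics. Proc. Amer. Math. Soc. 141 (2013); arXiv:1109.0849.

\bibitem{AV} J. F. Alves and M. Viana, Statistical stability for robust classes of maps with non-uniform expansion. Ergodic Theory Dynam. Systems 22 (2002), 1--32.

\bibitem{ArS} V. Ara\'ujo and J. Solano, Absolutely continuous invariant measures for random non-uniformly expanding maps. Math. Z. 277 (2014); arXiv:1111.4540.

\bibitem{BST} J. Buzzi, O. Sester and M. Tsujii, Weakly expanding skew-products of quadratic maps. Ergodic Theory Dynam. Systems 23 (2003), 1401--1414.

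\bibitem{CG} L. Carleson and T. W. Gamelin, Complex Dynamics. Springer-Verlag, 1993.

\bibitem{GS} R. Gao and W. Shen, Analytic skew-products of quadratic polynomials over Misiurewicz-Thurston maps. Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1207.2702.

\bibitem{HS} W. Huang and W. Shen, Analytic skew products of quadratic polynomials over circle expanding maps. Nonlinearity 26 (2013); arXiv:1209.2570.

\bibitem{K} G. Keller, Exponents, attractors and Hopf decompositions for interval maps. Ergodic Theory Dynam. Systems 10 (1990), 717--744.

\bibitem{MS} W. de Melo and S. van Strien, One-Dimensional Dynamics. Springer-Verlag, 1993.

\bibitem{M} J. Milnor, Dynamics in One Complex Variable, third edition. Princeton University Press, 2006.

\bibitem{Mi} M. Misiurewicz, Absolutely continuous measures for certain maps of an interval. Inst. Hautes \'Etudes Sci. Publ. Math. 53 (1981), 17--51.

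\bibitem{NS} T. Nowicki and S. van Strien, Invariant measures exist under a summability condition for unimodal maps. Invent. Math. 105 (1991), 123--136.

\bibitem{S} D. Schnellmann, Positive Lyapunov exponents for quadratic skew-products over a Misiurewicz-Thurston map. Nonlinearity 22 (2009), 2681--2695.

\bibitem{V} M. Viana, Multidimensional nonhyperbolic attractors. Inst. Hautes \'Etudes Sci. Publ. Math. 85 (1997), 63--96.

\end{thebibliography}

\end{document}
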